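# Sharp constants in the geometric uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinerberger proved that, in a partition of a domain in $\mathbb R^n$ into many pieces, the mean Fraenkel asymmetry plus the mean size deviation is at least a constant $c_n>0$, with $c_2\ge 1/60000$. We show that the optimal planar constant is $0.074465\ldots$, the asymmetry of the regular hexagon. We also find the exact trade-off between the two terms, which answers a question of Burchard. In higher dimensions we prove that $c_n\ge 1/13>c_2$ for all $n\ge3$, and that $c_n\to 2/e$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be nonempty, open and bounded. Let $\Omega_1,\dots,\Omega_N$ be a partition of $\Omega$ into measurable sets of positive measure, and put $a=\min_i|\Omega_i|$. The Fraenkel asymmetry of a set $E$ is $\mathcal A(E)=\inf_B|E\triangle B|/|E|$, where $B$ ranges over balls with $|B|=|E|$. Define
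$$A=\sum_i\frac{|\Omega_i|}{|\Omega|}\mathcal A(\Omega_i),\qquad D=\sum_i\frac{|\Omega_i|}{|\Omega|}\cdot\frac{|\Omega_i|-a}{|\Omega_i|}=1-\frac{Na}{|\Omega|}.$$
For $\alpha>0$ let
$$c_n(\alpha)=\inf_\Omega\ \liminf_{N\to\infty}\ \inf_{\Omega_1,\dots,\Omega_N}(\alpha A+D),\qquad c_n=c_n(1).$$

### Previous results

The main theorem of Steinerberger [10] states that $c_n>0$ and $c_2\ge1/60000$; see also the survey [4]. I know of no later improvement, and of no explicit bound for $n\ge3$. Three problems are posed in [10].

- Is $c_2$ the asymmetry of the regular hexagon?
- (Burchard) The hexagonal tiling stops minimizing $\alpha A+D$ when $\alpha$ is large. What happens at the transition?
- Is $c_2\le c_3\le\cdots$?

The special case of cells of equal volume is the problem of covering as much space as possible by congruent balls of density one. In the plane this was solved by L. Fejes Tóth [3]. In large dimensions, Erdős, Few and Rogers [2] showed that the covered fraction is at most about $0.92334$ (see [5]), while random balls cover $1-1/e$. Hoehner and Kur [5] proved that $1-1/e$ is asymptotically optimal for antipodal systems of $N\to\infty$ congruent caps on $S^{n-1}$ with $\log N=o(\sqrt n)$.

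### New results

Define $\phi_0\in(0,\pi/6)$ by $\cos^2\phi_0=\pi/\sqrt{12}$, and put
$$\lambda=\sqrt3\tan\phi_0=0.5549\ldots,\qquad h=2\Big(\frac{6\phi_0}{\pi}-\lambda\Big)=0.0744657\ldots$$
A regular hexagon of area $\pi$ cuts six segments from the concentric unit disc. Their total area is $6(\phi_0-\sin\phi_0\cos\phi_0)=\pi h/2$. So the hexagon has asymmetry at most $h$, and Theorem 1 with $N=1$ gives equality.

Throughout, $o(1)$ refers to $N\to\infty$ with $\Omega$ fixed, and is uniform over partitions.

**Theorem 1.** *For $n=2$, every partition satisfies*
$$A\ge h(1-D)-o(1).$$
*If $\Omega$ is a convex polygon with at most six sides, then $A\ge h(1-D)$ for every $N$. For every $\Omega$ and $d\in[0,1]$ there are partitions with $(A,D)\to(h(1-d),d)$ as $N\to\infty$. Consequently*
$$c_2(\alpha)=\min\{\alpha h,1\},\qquad\text{and in particular}\qquad c_2=h .$$

Thus Burchard's transition occurs at $\alpha_0=1/h=13.42\ldots$. For $\alpha<\alpha_0$, every minimizing sequence has $(A,D)\to(h,0)$, and hexagonal tilings are optimal. For $\alpha>\alpha_0$, every minimizing sequence has $(A,D)\to(0,1)$, and packings of Apollonian type are optimal. At $\alpha_0$, mixtures of the two in any proportion are optimal.

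**Theorem 2.** *For every $n\ge3$ we have $c_n\ge 1/13$.*

Since $1/13>h$, this gives $c_2<c_n$ for all $n\ge3$. So $h$ is also the sharp dimension-free constant.

**Theorem 3.** *There is an absolute constant $C$ such that*
$$\frac2e-C\,\frac{\log n}{\sqrt n}\le c_n\le\frac2e .$$
*Moreover, $\lim_{n\to\infty}c_n(\alpha)=\min\{2\alpha/e,\,1\}$ for every $\alpha>0$.*

The proof also shows that congruent balls of density one in $\mathbb R^n$ cover a fraction at most $1-1/e+O(n^{-1/2}\log n)$, with no symmetry assumption (Proposition 11). We do not determine $c_n$ for any fixed $n\ge3$, nor do we prove monotonicity of the whole sequence.

For each $i$, fix a ball $B_i$ with $|B_i|=|\Omega_i|$ that realizes $\mathcal A(\Omega_i)$. Then
$$|\Omega|\,A=2\sum_i|\Omega_i\setminus B_i|\ge2\Big|\Omega\setminus\bigcup_iB_i\Big|.\tag{1}$$

## 2. Upper bounds

**Large balls and small cells.** Let $d\in[0,1)$. By Vitali's covering theorem, $\Omega$ contains finitely many disjoint closed balls, say $M$, of total volume $d|\Omega|$. Use them as cells, and split the remaining open set $\Omega'$ into $N-M$ cells of equal volume. Then $D\to d$ and $A\le2(1-d)$. Letting $d\to1$ gives $c_n(\alpha)\le1$.

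In the plane, take a tiling by regular hexagons of area $|\Omega'|/(N-M)$. Use as cells the tiles contained in $\Omega'$. The rest of $\Omega'$ has area $o(1)$; divide it into pieces of the same area as the tiles. Then $D\to d$ and $A\le h(1-d)+o(1)$. A diagonal sequence handles $d=1$. So for Theorem 1 only the lower bounds remain.

**Random balls.** Let $|\Omega|=1$. Take $N$ balls of volume $1/N$ with independent uniform centres in $\Omega$. By dominated convergence, the expected uncovered volume in $\Omega$ tends to $1/e$. Fix a configuration with uncovered volume $u\le1/e+o(1)$.

Assign each covered point of $\Omega$ to the first ball containing it. Then distribute the uncovered set so that every cell has volume $1/N$. This gives $D=0$ and $A\le2u$. Hence
$$c_n(\alpha)\le\min\{2\alpha/e,1\}.\tag{2}$$

## 3. The plane

We follow Fejes Tóth's hexagon method [3], using Laguerre cells for unequal discs, as is done for a different functional in [1]. The useful point is that the defect $\delta(k)$ below is nonnegative. This lets us replace the area of each disc by the smallest area before applying Jensen's inequality.

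For $0\le\beta<\pi/2$ and real $k\ge3$, put
$$f(\beta)=\arctan(\lambda\tan\beta),\qquad \delta(k)=\frac k\pi f\Big(\frac\pi k\Big)-\lambda .$$
The derivative $f'(\beta)=\lambda/(\cos^2\beta+\lambda^2\sin^2\beta)$ is increasing. Also $f(0)=0$, $f'(0)=\lambda$ and $f(\beta)\le\beta$. Therefore $\delta$ is nonincreasing and $0\le\delta\le1-\lambda$. It is convex, since $\delta''(k)=\pi k^{-3}f''(\pi/k)$. Finally $f(\pi/6)=\phi_0$, so $\delta(6)=h/2$.

The next lemma is a form of the classical extremal property of regular polygons.

**Lemma 4.** *For every disc $B$ and convex $k$-gon $P$,*
$$|P\cap B|\le\lambda|P|+(1-\lambda-\delta(k))\,|B|.$$

*Proof.* Let $B$ be the unit disc. We maximize $F(P)=|P\cap B|-\lambda|P|$ over convex polygons with at most $k$ sides. The supremum is positive. A polygon with $F(P)\ge\varepsilon>0$ has area at most $\pi/\lambda$, and $P\cap B$ contains a disc whose radius is bounded below in terms of $\varepsilon$. Such polygons are uniformly bounded, so a maximizer $P$ exists. Let it have $j\le k$ sides.

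Let $E$ be a side of $P$. The first variation under translation of its line gives $|E\cap B|=\lambda|E|$, where $|\cdot|$ denotes length. Rotation about the midpoint of $E$ shows that $E\cap B$ and $E$ have the same midpoint. So $E\cap B$ is a full chord, and both endpoints of $E$ have squared norm $1+(1-\lambda^2)|E|^2/4$. Adjacent sides share a vertex, so all sides have equal length and all vertices have equal norm. Thus $P$ is regular and concentric with $B$.

Each chord subtends the angle $2f(\pi/j)$. The set $P\cap B$ consists of the triangles over the chords, of total area $\lambda|P|$, and of sectors of total area $\pi-jf(\pi/j)$. Hence
$$F(P)=\pi(1-\lambda-\delta(j))\le\pi(1-\lambda-\delta(k)).\qquad\square$$

**Proposition 5.** *Let $H$ be a convex polygon with at most six sides, and let $B_1,\dots,B_M$ be any discs of area at least $a$. Then*
$$\Big|H\cap\bigcup_iB_i\Big|\le\lambda|H|+(1-\lambda)\sum_i|B_i|-\frac h2Ma.$$

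*Proof.* Since $h/2\le1-\lambda$, deleting a disc does not increase the right side. We may therefore delete any disc whose removal leaves the left side unchanged. In particular, we may assume that the discs $B_i=B(p_i,r_i)$ are distinct.

Let $P_i$ be the set of $z\in H$ at which $|z-p_j|^2-r_j^2$ is minimized by $j=i$. Delete the discs with $|P_i|=0$. The remaining $P_i$ are convex polygons tiling $H$, and a covered point of $P_i$ lies in $B_i$.

Let $P_i$ have $k_i$ corners. We claim that $\sum k_i\le6M$. Group the corners by location. At a point that is not a vertex of $H$, either at least three corners share the angle $2\pi$, or at least two share the angle $\pi$. At the $j\le6$ vertices of $H$ together, at least $j$ corners share the angle $(j-2)\pi\le2\pi j/3$. So the mean corner angle is at most $2\pi/3$. This says $\pi\sum(k_i-2)\le\frac{2\pi}3\sum k_i$, which is the claim.

Since $\delta$ is nonnegative, convex and nonincreasing,
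$$\sum_i\delta(k_i)|B_i|\ge a\sum_i\delta(k_i)\ge aM\delta(6)=\frac h2Ma.$$
Now sum Lemma 4 over the pairs $(P_i,B_i)$. $\square$

*Proof of Theorem 1.* Put $u=|\Omega\setminus\bigcup B_i|$, and recall that $\sum|B_i|=|\Omega|$. If $\Omega$ is a convex polygon with at most six sides, Proposition 5 gives $2u\ge hNa$. By (1), $A\ge h(1-D)$.

In general, fix a square $H\supset\Omega$ and $\varepsilon>0$. By outer regularity and Vitali's theorem, there are finitely many discs, of total area at most $|H\setminus\Omega|+\varepsilon$, that cover $H\setminus\Omega$ up to area $\varepsilon$. Since $a\le|\Omega|/N$, each of them has area at least $a$ once $N\ge N_0(\Omega,\varepsilon)$. Apply Proposition 5 to these discs together with $B_1,\dots,B_N$:
$$|H|-u-\varepsilon\le|H|+\varepsilon-\frac h2Na .$$
By (1), $A\ge h(1-D)-4\varepsilon/|\Omega|$. Together with Section 2, this proves the theorem. $\square$

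## 4. All dimensions $n\ge3$

We apply the divergence theorem on the facets of a Voronoi tessellation. This requires an auxiliary function.

Put $\mu=2/(n-1)\in(0,1]$. For a function $W(y,v)$ on $[0,1)\times(0,\infty)$, write $x=\sqrt{1-y}$ and
$$\mathcal LW=x\,(W+\mu y\,\partial_yW)+\Big(1+\frac\mu2\Big)\frac{yv}{x}\,\partial_vW .$$
We take $W=W_0+W_1$, where
$$W_0=K\Big(1-\frac{2x}{\sqrt3}\Big),\qquad K=\frac{3+2\sqrt3}{12}<0.54,$$
$$W_1=\begin{cases}\frac45(1-v)+\frac4{15}yv,&v\le1,\\[3pt] \frac35\,y\,q^2\quad\text{with } q=\big(\frac23-\frac{v-1}y\big)_+,&v>1.\end{cases}$$
Here $W_1(0,v)=0$ for $v>1$. In the region $v>1$, $y>0$ we have $0\le q\le\frac23$ and
$$\partial_yW_1=\tfrac35q\big(\tfrac43-q\big),\qquad\partial_vW_1=-\tfrac65q.\tag{3}$$
The two formulas for $W_1$ agree at $v=1$. So $W_1$ is Lipschitz, nonnegative, and nondecreasing in $y$.

**Lemma 6.** *For $y>0$ and $v\ne1$ we have $\mathcal LW\le|v-1|-\frac1{12}$.*

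*Proof.* Put $\tau=(8+2\mu)/15\le\frac23$. Since $K(2/\sqrt3-1)=1/12$,
$$\mathcal LW_0+\frac1{12}=Ky\Big(\frac{2+\mu}{\sqrt3}-\frac1{1+x}\Big)\le Ky\Big(\frac{2+\mu}{\sqrt3}-\frac12\Big)\le\tau y.$$
The last inequality is affine in $\mu$, and it holds at $\mu=0$ and $\mu=1$ because $K<0.54$. It remains to show that $\mathcal LW_1+\tau y\le|v-1|$.

For $v<1$ we have $\partial_vW_1=-\frac45(1-\frac y3)\le-\frac45x$. Hence
$$\mathcal LW_1\le\tfrac45x(1-v)+yv\Big(\tfrac4{15}(1+\mu)-\tfrac45\big(1+\tfrac\mu2\big)\Big)=\tfrac45x(1-v)-\tau yv.$$
It follows that
$$\mathcal LW_1+\tau y\le(1-v)\big(\tfrac45x+\tfrac23(1-x^2)\big)\le1-v.$$

For $v>1$, use (3), $x\le1\le v$ and $q\le\frac23$:
$$\mathcal LW_1\le\tfrac35yq\Big(q+\mu\big(\tfrac43-q\big)-2-\mu\Big)\le-\tfrac{4+\mu}5\,yq=-\tfrac32\tau yq.$$
Thus $\mathcal LW_1+\tau y\le\frac32\tau y(\frac23-q)\le y(\frac23-q)\le v-1$. $\square$

**Lemma 7.** *Let $J\ge3$, and let $\vartheta_1,\dots,\vartheta_J>0$ have sum $\pi$. For $0<k\le1$ and $v>0$,*
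$$\sum_j\cos\vartheta_j\;W(1-k^2\sin^2\vartheta_j,\,v)\ge0.$$

*Proof.* Regard the $2\vartheta_j$ as the arcs cut off by the sides of a polygon inscribed in the unit circle, and triangulate the polygon by diagonals. The summand changes sign under $\vartheta\mapsto\pi-\vartheta$, so the two contributions of each diagonal cancel. We may therefore assume that the $\vartheta_j$ are the angles of a triangle of circumradius $1$.

Its inradius $\rho$ is at most $1/2$, and its semiperimeter $s$ is at most $3\sqrt3/2$. We have the standard identities $\sum\cos\vartheta_j=1+\rho$ and $\sum\sin\vartheta_j\cos\vartheta_j=\rho s$ (the area). So $W_0$ contributes
$$K\Big(1+\rho-\frac{2k}{\sqrt3}\rho s\Big)\ge K(1-2\rho)\ge0.$$

All terms coming from $W_1$ are nonnegative unless one angle, say $\vartheta_3$, is obtuse. In that case $\vartheta_1<\pi-\vartheta_3<\pi/2$, so $\cos\vartheta_1>|\cos\vartheta_3|$ and $\sin\vartheta_1<\sin\vartheta_3$. Since $W_1$ is nonnegative and nondecreasing in $y$, the first term is at least the absolute value of the third. $\square$

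**Proposition 8.** *Let $n\ge3$. Let $m$ be the sum of the indicator functions of a locally finite periodic family of congruent balls, with period cube $Q$. Then*
$$\int_Q|m-1|\ge|Q|/13.$$

*Proof.* The empty family is trivial, and repeating a ball only increases $|m-1|$. So assume that the centres are distinct and form a nonempty set $X$. Scale so that the radius is $1$.

Let $V_p$ be the Voronoi cell of $p\in X$. A covered point of $V_p$ lies in $B(p,1)$. Hence, almost everywhere,
$$|m-1|=\sum_p\big|\mathbf 1_{B(p,1)}-\mathbf 1_{V_p}\big|.$$
Let $F$ be the facet between the cells of $p$ and $p'$, and let $o_F=(p+p')/2$. For $z\in F$ put
$$\ell=|z-p|,\qquad v=\ell^n,\qquad x=\frac{|p-o_F|}{\ell},\qquad y=1-x^2=\frac{|z-o_F|^2}{\ell^2}.$$
Seen from $p$ or from $p'$, the element of solid angle on $F$ is $x\ell^{1-n}\,d\mathcal H^{n-1}$. Polar coordinates in each cell give
$$\int_Q|m-1|-\frac1{12}\int_Qm=\frac2n\sum_F\int_F\Big(|v-1|-\frac1{12}\Big)x\ell^{1-n}\,d\mathcal H^{n-1},\tag{4}$$
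where facets are counted modulo periods.

On $F$ consider the Lipschitz tangent vector field
$$\xi_F(z)=\frac{\ell^{1-n}}{n-1}\,W(y,v)\,(z-o_F).$$
The operator $(z-o_F)\cdot\nabla$ sends $\ell,v,y$ to $y\ell,\ nyv,\ 2x^2y$ respectively. Therefore, almost everywhere on $F$,
$$\operatorname{div}_F\xi_F=x\ell^{1-n}\mathcal LW.$$
By Lemma 6 and the divergence theorem, the sum in (4) is at least the total outward flux of the fields $\xi_F$ through the $(n-2)$-faces of the tessellation.

Fix such a face $G$ and a point $z$ in its relative interior. The points of $X$ nearest to $z$ are the vertices of a convex polygon in a 2-plane orthogonal to $G$. This polygon is inscribed in a circle of radius $R\le\ell$, centred at the projection of $z$. The facets containing $G$ correspond to the sides of the polygon. The outward conormal of such a facet along $G$ is the inward normal of the corresponding side.

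If the $j$-th side cuts off the arc $2\vartheta_j$, then on its facet $x=(R/\ell)\sin\vartheta_j$, and the conormal component of $z-o_F$ is $R\cos\vartheta_j$. So the total flux density at $z$ is
$$\frac{R\,\ell^{1-n}}{n-1}\sum_j\cos\vartheta_j\;W\big(1-(R/\ell)^2\sin^2\vartheta_j,\,v\big).$$
This is nonnegative by Lemma 7. Thus (4) is nonnegative, and
$$12\int_Q|m-1|\ge\int_Qm\ge|Q|-\int_Q|m-1|.\qquad\square$$

*Proof of Theorem 2.* Let $B_i'$ be the ball of volume $a$ concentric with $B_i$. The common radius $r$ of these balls is $o(1)$. With $m=\sum\mathbf 1_{B_i'}$,
$$\int_\Omega|m-1|\le\sum_i|B_i'\triangle\Omega_i|\le\sum_i\big(|B_i\triangle\Omega_i|+|\Omega_i|-a\big)=|\Omega|(A+D).$$
Fix a cube $Q\subset\Omega$. Keep the balls $B_i'$ contained in $Q$, extend them periodically, and let $m_Q$ be the sum of their indicators. On $Q$ we have $m_Q\le m$, so $|m_Q-1|\le|m-1|+1$. Moreover $m_Q=m$ at points of $Q$ at distance more than $2r$ from $\partial Q$. Proposition 8 therefore gives $\int_Q|m-1|\ge|Q|/13-o(1)$.

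Finitely many disjoint cubes in $\Omega$ exhaust it up to arbitrarily small volume. Summing over them gives $A+D\ge1/13-o(1)$. $\square$

## 5. High dimensions

We perturb a point by a small Gaussian vector. At a suitable scale, each ball can then be replaced by a half-space.

Let $\gamma_n$ be standard Gaussian measure and $Z\sim\gamma_n$. Let $\varphi$ be the density of $\gamma_1$, and $\bar\Phi(t)=\gamma_1((t,\infty))$. The letter $C$ denotes absolute constants.

### 5.1 A one-sided Šidák inequality

Define
$$\kappa(t)=\inf_{\theta\in\mathbb R}\int_{-\infty}^te^{\theta s}\,d\gamma_1(s)\in[0,1].$$
The idea of tilting half-lines exponentially comes from Mulgund's proof of the weak simplex conjecture [6], which builds on centred Gaussian correlation inequalities such as [7]. We give a direct proof of the inequality we need, by a reduction to one dimension in the spirit of Šidák [9] and Szarek–Werner [11]. It uses only Prékopa's theorem [8] that marginals of log-concave functions are log-concave.

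**Lemma 9.** *For unit vectors $u_1,\dots,u_M$ and real numbers $t_1,\dots,t_M$,*
$$\mathbb P\big(\langle Z,u_i\rangle\le t_i\text{ for all }i\big)\ge\prod_i\kappa(t_i).$$

*Proof.* Since $\kappa(t)=0$ for $t\le0$, assume that all $t_i>0$. Let $P_j$ be the intersection of the first $j$ half-spaces. We prove by induction that
$$\int_{P_j}e^{\langle w,z\rangle}d\gamma_n(z)\ge\prod_{i\le j}\kappa(t_i)\qquad\text{for all }w\in\mathbb R^n.$$
For $j=0$ the left side is $e^{|w|^2/2}\ge1$. For the inductive step write $u=u_j$, $t=t_j$, and
$$g(s)=\int_{u^\perp}\mathbf 1_{P_{j-1}}(su+z')\,e^{\langle w,su+z'\rangle}\,d\gamma_{n-1}(z').$$
This function is log-concave, grows at most exponentially, and is positive near $0$.

As $\theta$ varies, the mean of the normalized measure $e^{\theta s}d\gamma_1$ on $(-\infty,t]$ takes every value in $(-\infty,t)$. So we can choose $c>0$ and $\theta$ such that $\Delta(s)=g(s)-ce^{\theta s}$ satisfies
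$$\int_{-\infty}^t\Delta(s)\,l(s)\,d\gamma_1(s)=0\qquad\text{for every affine function }l.\tag{5}$$
We claim that
$$\int_{\mathbb R}\Delta(s)e^{-\theta s}\,d\gamma_1(s)\le0.\tag{6}$$

If $\Delta=0$ almost everywhere on $(-\infty,t]$, log-concavity gives $\Delta\le0$ everywhere, and (6) holds.

Otherwise, $\{\Delta>0\}$ is an interval by log-concavity, and by (5) it meets $(-\infty,t]$ in positive length. Its endpoints satisfy $-\infty<s_1<s_2<t$. Indeed, if they did not, some nonzero affine $l$ would satisfy $\Delta\, l\ge0$ on $(-\infty,t]$, contradicting (5).

Let $l$ be the affine function agreeing with $e^{-\theta s}$ at $s_1$ and $s_2$. By convexity, $\Delta(s)(e^{-\theta s}-l(s))\le0$ for all $s$. By (5), the part of the integral in (6) over $(-\infty,t]$ is therefore nonpositive. The remaining part is nonpositive because $\Delta\le0$ on $(t,\infty)$. This proves (6).

By (6) and the induction hypothesis,
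$$c\ge\int_{\mathbb R}g(s)e^{-\theta s}d\gamma_1(s)=\int_{P_{j-1}}e^{\langle w-\theta u,z\rangle}d\gamma_n(z)\ge\prod_{i<j}\kappa(t_i).$$
Finally, (5) gives $\int_{P_j}e^{\langle w,z\rangle}d\gamma_n=c\int_{-\infty}^te^{\theta s}d\gamma_1\ge c\,\kappa(t)$. This completes the induction, and $w=0$ gives the lemma. $\square$

Put $\psi(t)=\min\{2,-\log\kappa(t)\}\ge0$. Then
$$\mathbb P\big(\langle Z,u_i\rangle\le t_i\text{ for all }i\big)\ge\frac2e-\frac1e\sum_i\psi(t_i).\tag{7}$$
If some $\psi(t_i)=2$, the right side is nonpositive. Otherwise (7) follows from Lemma 9 and $e^{-s}\ge(2-s)/e$.

We also have
$$\psi(t)\le\bar\Phi(t)+Ce^{-t_+^2}\qquad(t\in\mathbb R).\tag{8}$$
Since $\psi\le2$, it suffices to check this for large $t$. Let $c_0=\frac12\int_0^1s^2d\gamma_1$. For $t\ge1$, the inequality $e^s\ge1+s+\frac12s_+^2$ gives
$$\kappa(t)\ge\inf_\theta\big(1-\bar\Phi(t)-\theta\varphi(t)+c_0\theta^2\big)=1-\bar\Phi(t)-\frac{\varphi(t)^2}{4c_0}.$$
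Now use $\bar\Phi(t)\le e^{-t^2/2}$, and $-\log(1-s)\le s+s^2$ for $0\le s\le\frac12$.

### 5.2 Replacing a ball by a half-space

Let $B=B(p,r)$, $\sigma>0$ and $T=n\sigma/r$. For $x\ne p$ define a threshold and an event by
$$t_B(x)=\frac{|x-p|^2+n\sigma^2-r^2}{2\sigma|x-p|},\qquad E_B(x)=\Big\{\Big\langle Z,\frac{p-x}{|p-x|}\Big\rangle>t_B(x)\Big\}.$$

**Lemma 10.** *If $n\ge16$ and $T^2\le\sqrt n$, then*
$$\int_{\mathbb R^n}\mathbb P\big(E_B(x)\,\triangle\,\{x+\sigma Z\in B\}\big)\,dx\le\frac{2T^2}{\sqrt n}|B|,\tag{9}$$
$$\int_{\mathbb R^n}\psi(t_B(x))\,dx\le\Big(1+\frac{2T^2}{\sqrt n}+Ce^{-T^2/10}\Big)|B|,\tag{10}$$
$$\int_{\mathbb R^n\setminus B}\mathbb P(x+\sigma Z\in B)\,dx\le T|B|.\tag{11}$$

*Proof.* Scale so that $r=1$ and $\sigma=T/n$. The event $E_B(x)$ is the same as
$$|x+\sigma Z-p|^2<1+\sigma^2(|Z|^2-n).$$
For fixed $Z$, the two events in (9) thus describe concentric balls in the variable $x$. Their volume ratio is
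$$(1+2\zeta/n)_+^{n/2},\qquad\zeta=\frac{T^2(|Z|^2-n)}{2n},$$
which lies between $1+\zeta$ and $e^\zeta$. We have $\mathbb E\zeta=0$, $\mathbb E\zeta^2=T^4/(2n)$, and
$$\mathbb Ee^\zeta=e^{-T^2/2}(1-T^2/n)^{-n/2}\le e^{T^4/(2n)}.$$
So the left side of (9) is at most $|B|(\mathbb E|\zeta|+\mathbb Ee^\zeta-1)\le2T^2n^{-1/2}|B|$.

For (10), note first that $\bar\Phi(t_B(x))=\mathbb P(E_B(x))$. By (9), its integral is at most $(1+2T^2/\sqrt n)|B|$. Next put $\rho=\sqrt{1-T^2/n}\ge5/6$. For $s\ge0$, the condition $t_B(x)\le s$ implies
$$|x-p|\le\sigma s+\sqrt{\rho^2+\sigma^2s^2}\le\rho\,e^{\sigma s/\rho}.$$
Hence
$$|\{t_B\le s\}|\le e^{-T^2/2+6Ts/5}|B|\le e^{-T^2/10+9s^2/10}|B|,$$
and so
$$\int e^{-(t_B)_+^2}dx=\int_0^\infty2se^{-s^2}|\{t_B\le s\}|\,ds\le10e^{-T^2/10}|B|.$$
Now (10) follows from (8).

For (11), let $\omega_k$ be the volume of the $k$-dimensional unit ball. We have $|(B-w)\setminus B|\le\omega_{n-1}|w|$ and $\omega_{n-1}\le\sqrt n\,\omega_n$. Take $w=\sigma Z$ and use $\mathbb E|Z|\le\sqrt n$. $\square$

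### 5.3 The uncovered volume

**Proposition 11.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. Let $|\Omega|=1$, and let $B_1,\dots,B_N$ be any balls with $\sum|B_i|=1$. Let $r_*$ be their smallest radius, and let $b$ be the sum of the volumes of those with radius greater than $2r_*$. Then $U=\Omega\setminus\bigcup B_i$ satisfies*
$$|U|\ge\frac{1-b}e-\varepsilon b-C_\varepsilon\frac{\log n}{\sqrt n}-o(1),$$
*where, for fixed $\Omega$ and $\varepsilon$, the term $o(1)$ is uniform in the balls.*

*Proof.* Fix an integer $L\ge2$, to be chosen in terms of $\varepsilon$. Consider the $L$ scales
$$S=2L^{2j+1}\sqrt{5\log n},\qquad j=0,\dots,L-1.$$
By enlarging $C_\varepsilon$, we may assume that $n\ge16$ and that $S^2\le\sqrt n$ for all these scales.

Given $S$, put $\sigma=Sr_*/n$. The ball $B_i$, of radius $r_i$, then has parameter $T_i=Sr_*/r_i\le S$. Call it *small* if $T_i\ge L$, *medium* if $1/L\le T_i<L$, and *large* if $T_i<1/L$. Let $v_s,v_m,v_l$ be the sums of the volumes in the three classes.

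A ball with $r_i\le2r_*$ is small at every scale and satisfies $e^{-T_i^2/10}\le n^{-1/2}$. In particular $v_s\ge1-b$ and $v_l\le b$. Each of the other balls is medium for at most one scale. We can therefore fix a scale with $v_m\le b/L$.

Let $G$ be $\Omega$ minus the large balls, so that $|G|\ge1-v_l\ge v_s$. For almost every $x\in G$, inequality (7) and a union bound give
$$\begin{aligned}\mathbb P(x+\sigma Z\in U)\ge{}&\frac2e-\frac1e\sum_{\rm small}\psi(t_{B_i}(x))-\sum_{\rm small}\mathbb P\big(\{x+\sigma Z\in B_i\}\setminus E_{B_i}(x)\big)\\&-\sum_{\rm medium,\ large}\mathbb P(x+\sigma Z\in B_i)-\mathbb P(x+\sigma Z\notin\Omega).\end{aligned}$$

Integrate over $G$. The left side contributes at most $|U|$. For the small balls use (9) and (10). The medium balls cost at most $v_m\le b/L$. The large balls are disjoint from $G$, so by (11) they cost at most $v_l/L\le b/L$.

The last term costs at most $\mathbb E|\Omega\setminus(\Omega-\sigma Z)|$. Since $\omega_nr_*^n\le1/N$, we have $\sigma\to0$ uniformly, so this cost is $o(1)$ by continuity of translations in $L^1$. Altogether,
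$$|U|\ge\frac2e|G|-\frac{v_s}e-\frac{CS^2}{\sqrt n}-\Big(Ce^{-L^2/10}+\frac2L\Big)b-o(1).$$
The first two terms sum to at least $v_s/e\ge(1-b)/e$. Also $S^2\le20L^{4L}\log n$. Choose $L$ so that $Ce^{-L^2/10}+2/L\le\varepsilon$. $\square$

For congruent balls $b=0$, which gives the covering bound stated in the introduction.

*Proof of Theorem 3.* Normalize $|\Omega|=1$ and apply Proposition 11 to the balls in (1). We have
$$D=\sum_i(|B_i|-a)\ge(1-2^{-n})b,$$
so $b\le D+2^{-n}$. By (1), after changing $C_\varepsilon$,
$$A\ge\frac2e(1-D)-2\varepsilon D-C_\varepsilon\frac{\log n}{\sqrt n}-o(1).$$
Since $0\le D\le1$, it follows that
$$c_n(\alpha)\ge\min\Big\{\frac{2\alpha}e,\ 1-2\alpha\varepsilon\Big\}-\alpha C_\varepsilon\frac{\log n}{\sqrt n}.$$
Taking $\alpha=1$ and $\varepsilon=1/10$ gives the stated lower bound on $c_n$. For general $\alpha$, let $n\to\infty$ and then $\varepsilon\to0$. The matching upper bounds are (2). $\square$
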